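\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ob}[thm]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{Paired $E_0$--Semigroups of Positive Energy}
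\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider $E_0$--semigroups over a convex cone in $\R^d$ that act on a factor and on its commutant and are paired by a unitary group of positive energy. There are two theorems:

1) Although no invariant state is assumed, \emph{every} faithful normal state of finite energy is the vacuum of exactly one cocycle perturbation of the semigroup. This perturbation is a scaling limit under the modular group of the state. The result extends the Borchers--Arveson theorem from automorphisms to endomorphisms, and it shows that Borchers' commutation relations hold, up to cocycles, without a vacuum.

2) For semigroups that have a vacuum and whose relative commutants generate the factor, cocycle conjugacy implies conjugacy. In particular, the product system of the translations is a complete invariant for strongly additive conformal nets.
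\end{abstract}

\tableofcontents

\section{Introduction}

We fix a factor $\cB\subset\sB(G)$ on a separable Hilbert space $G$ and a closed convex cone $C\subset\R^d$ with interior points. By an \hl{$E_0$--semigroup over $C$} we mean a pointwise strongly continuous semigroup $(\vt_a)_{a\in C}$ of normal unital endomorphisms. The classical case is $C=\R_+$. (Further notation, and the results we quote, are collected at the end of this section.)

\medskip
Powers and Robinson \cite{PR89} called two $E_0$--semigroups on type I factors paired if they are the past and the future of one reversible dynamics. Arveson characterized this by product systems; see \cite[Section 3.5]{Arv03}. Skeide \cite{Ske23} placed the two semigroups on a von Neumann algebra and on its commutant, and proved that they can be paired exactly if their product systems are commutants of each other. These theorems provide a unitary group, but say nothing about its spectrum. In quantum field theory, where such pairs arise from translating a half-line or a light cone into itself, the energy has to be positive. We ask which $E_0$--semigroups have a pairing of this kind.

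\begin{defi}
A \hl{pairing} over $C$ is a strongly continuous unitary representation $U$ of $\R^d$ on $G$ such that $U(a)\cB U(a)^*\subset\cB$ for $a\in C$. It pairs the $E_0$--semigroups
\[
\vt_a(b)=U(a)bU(a)^*\ \text{ on }\cB,\qquad \vt'_a(b')=U(a)^*b'U(a)\ \text{ on }\cB'.
\]
It is \hl{positive} if $U(ta)=e^{itP(a)}$ with $P(a)\ge0$ for every $a\in C$.

A \hl{vacuum} for an $E_0$--semigroup $\beta$ on $\cB$ is a faithful normal invariant state such that the isometries $T(a)\colon b\Omega\mapsto\beta_a(b)\Omega$ on its GNS space extend to a positive pairing.
\end{defi}

Two classical theorems describe positive pairings, each under an extra hypothesis. If the $\vt_a$ are automorphisms, then they are inner (Borchers \cite{Bor66}, Arveson \cite{Arv74}). If there is a vacuum, then its modular group acts on the translations by dilations (Borchers \cite{Bor92}); for $d=1$ this is the situation of Wiesbrock's half-sided modular inclusions \cite{Wie93,AZ05}. In general neither hypothesis holds. For instance, in a charged representation of a theory with massless particles, translations act on a light cone algebra by proper endomorphisms, and there is no invariant vector; see Buchholz and Roberts \cite{BuRo14}. Our main result, proved in Section \ref{coneSEC}, needs neither hypothesis.

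\begin{thm}\label{mainthm}
Let $U$ be a positive pairing over $C$, and let $\vp$ be a faithful normal state on $\cB$ of finite energy, with modular group $\sigma^\vp$. Then the strong limit
\begin{equation}\label{limit}
\beta_a(b)=\lim_{s\to\infty}\sigma^\vp_{-s}\circ\vt_{e^{-2\pi s}a}\circ\sigma^\vp_s(b)
\end{equation}
exists for all $a\in C$ and $b\in\cB$. The family $\beta$ is a cocycle perturbation of $\vt$ over $C$, and it is the only one for which $\vp$ is a vacuum.

Unless every $\vt_a$ is an inner automorphism, $\cB$ is of type $\mathrm{III}_1$.
\end{thm}

The terms used here have the following meaning.
\begin{itemize}
\item A \hl{cocycle} for $\vt$ is a strongly continuous family of unitaries $v_a\in\cB$ with $v_{a+b}=v_a\vt_a(v_b)$ for $a,b\in C$. The corresponding \hl{cocycle perturbation} is $\vt^v_a=\Ad v_a\circ\vt_a$. Two semigroups are \hl{cocycle conjugate} if one is conjugate to a cocycle perturbation of the other.
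\item A normal state has \hl{finite energy} if it is given by a density operator $\rho$ on $G$ with $\Tr\rho P(a)<\infty$ for all $a\in C$. Faithful states of finite energy always exist: take an orthonormal basis of vectors with bounded spectral support for $U$, and sufficiently small positive weights.
\end{itemize}

So, up to cocycle conjugacy, the semigroups with a positive pairing are exactly those with a vacuum. For automorphisms the limit \eqref{limit} is the trivial semigroup, and we get back innerness. If $\vp$ is a vacuum for $\vt$, the expression in \eqref{limit} is constant, which is Borchers' relation. In general, that relation survives as follows.

\begin{cor}\label{Borcor}
Let $U$ be a positive pairing of $\vt$ and $\vt'$.
\begin{enumerate}
\item For every faithful normal state $\psi$ and every $s\in\R$, the semigroup $\sigma^\psi_s\circ\vt_a\circ\sigma^\psi_{-s}$ is a cocycle perturbation of $\vt_{e^{-2\pi s}a}$.
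\item If $\cB$ is of type III, then there are a positive pairing $T$ on $G$ that fixes a cyclic and separating vector $\Omega$, and cocycles $v$ for $\vt$ and $v'$ for $\vt'$, such that $U(a)=v_a^*T(a)v'_a$ for $a\in C$. If $J$ is the modular conjugation of $\Omega$, then $\vt'$ is a cocycle perturbation of $\Ad J\circ\vt\circ\Ad J$.
\item Every pairing of $\vt$ and $\vt'$ is the product of $U$ with a character of $\R^d$.
\end{enumerate}
\end{cor}

Next we ask how much of a semigroup $\beta$ with a vacuum is remembered by its cocycle conjugacy class. Call $\cA_a=\cB\cap\beta_a(\cB)'$ the \hl{local algebras} of $\beta$, and denote by $\cB^{\rm loc}$ the von Neumann algebra they generate. It is invariant under $\beta$.

\begin{thm}\label{rigthm}
For $i=1,2$ let $\beta^i$ be an $E_0$--semigroup over $C$ with vacuum $\omega_i$ on a factor $\cB_i$ with separable predual. If $\beta^1$ and $\beta^2$ are cocycle conjugate, then there is an isomorphism $j\colon\cB_1^{\rm loc}\to\cB_2^{\rm loc}$ with
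\[
j\circ\beta^1_a=\beta^2_a\circ j,\qquad\omega_2\circ j=\omega_1 .
\]
In particular, if both factors are generated by their local algebras, then cocycle conjugacy implies conjugacy, and the conjugacy can be chosen to preserve the vacuum.
\end{thm}

\begin{cor}\label{netcor}
Let $\cM_1,\cM_2$ be strongly additive M\"obius covariant local nets on $\R\cup\{\infty\}$, with unique vacuum vectors in separable Hilbert spaces. Let $\beta^i$ and $\beta'^i$ be the translation semigroups on $\cM_i(0,\infty)$ and on $\cM_i(-\infty,0)$. The following are equivalent.
\begin{enumerate}
\item The two nets are isomorphic.
\item $\beta^1$ and $\beta^2$ are cocycle conjugate.
\item There is a pairing, positive or not, with $\vt$ conjugate to $\beta^1$ and $\vt'$ conjugate to $\beta'^2$.
\end{enumerate}
\end{cor}

Strongly continuous product systems classify one-parameter semigroups up to cocycle conjugacy \cite[Chapter 12]{Ske16}. So the product system of $\beta^i$ determines the net $\cM_i$.

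The proof of Theorem \ref{mainthm} has three stages. Along a single ray, a variational argument gives some perturbation with some vacuum (Section \ref{groundSEC}). This shows that the semigroups in \eqref{limit} are cocycle perturbations of $\vt$ along each ray. An energy estimate then shows that the cocycles converge (Section \ref{raySEC}). Finally, the cocycles of different rays have to fit together. The obstruction is a unitary in a local algebra, and we prove it scalar by testing it in states of very low energy (Section \ref{coneSEC}).

\begin{rem}[Earlier work]
The type $\mathrm{III}_1$ property in the presence of a vacuum is known; see Longo \cite{Lon79}, Wiesbrock \cite{Wie93} and Borchers \cite{Bor98}. We use the standard argument for it. Araki and Zsid\'o \cite{AZ05} and Faulkner \cite{Fau26} treat versions in which a weight takes the place of the vacuum. To our knowledge, the existing results on positive half-sided translations all start from such a state or weight.

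Ceyhan and Faulkner \cite{CF20} showed, given a vacuum, that Connes cocycles scale away the energy on one side of a cut. Their work also involves the least energy of the extensions of a state, whose convexity and lower semicontinuity are discussed in \cite{Fau26}. We use this functional without a vacuum, in Proposition \ref{groundprop}. Lemma \ref{addlem} and the estimate in Proposition \ref{rayprop} are relatives of their energy sum rule.

Theorem \ref{rigthm} is in the spirit of Weiner's algebraic Haag theorem \cite{Wei11}, but needs no split property. For semigroups in standard form on type I factors, cocycle conjugacy is known to imply conjugacy; see \cite{ASS18}. The link between conformal nets and $E_0$--semigroups was pointed out by Kawahigashi \cite{Kaw02}.
\end{rem}

\noindent\textbf{Notation and quoted results.}
Inner products are linear on the right, and $\|b\|_\vp=\vp(b^*b)^{1/2}$. For unitaries, $u\sim v$ means equality up to a scalar. A real number $s$ always comes with $\lambda=e^{-2\pi s}$. We use the following theorems.
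\begin{itemize}
\item[(BA)] (\cite{Bor66,Arv74}; see \cite[Section 4]{BGN17} for minimality.) Let $e^{itP}$, $P\ge0$, normalize a von Neumann algebra $\cM$. Then there is a unique self-adjoint $Q\ge0$ affiliated with $\cM$ such that $\Ad e^{itQ}=\Ad e^{itP}$ on $\cM$ and such that $1_{[0,\varepsilon]}(Q)$ has central support $1$ in $\cM$ for all $\varepsilon>0$. By uniqueness, this \hl{minimal generator} commutes with every unitary that normalizes $\cM$ and commutes with $P$.
\item[(B)] (\cite{Bor92,Flo98}.) For a vacuum with modular data $\Delta,J$ one has $\Delta^{is}T(a)\Delta^{-is}=T(\lambda a)$ and $JT(a)J=T(-a)$.
\item[(C)] (\cite[Section 3.2]{Con73}.) Let $\vp$ be a faithful normal state on a factor $\cM$. Then Connes' invariant $S(\cM)$ is the intersection of the spectra of the modular operators of $\vp|q\cM q$, where $q$ runs through the nonzero projections in the centralizer of $\vp$.
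\item[(BR)] (\cite{BrRo65}.) A lower semicontinuous convex function from a real Banach space to $(-\infty,\infty]$, not identically $\infty$, has a continuous subgradient at some point where it is finite.
\end{itemize}
For modular theory see \cite{Tak03}. We recall that the nonzero normal unital representations of a type III factor on separable Hilbert spaces are all unitarily equivalent. We also need that for faithful normal states
\begin{equation}\label{Connes}
\bigl\|[D\vp:D\psi]_s-1\bigr\|_\psi\le K_s\|\vp-\psi\|^{1/2},
\end{equation}
where $K_s$ depends only on $s$. Indeed, let $\Phi,\Psi$ represent the states in the natural cone and let $\Delta$ be the relative modular operator. Then $\Delta^{1/2}\Psi=\Phi$, $\Delta^{is}\Psi=[D\vp:D\psi]_s\Psi$ and $\|\Phi-\Psi\|^2\le\|\vp-\psi\|$, while $|x^{is}-1|\le K_s|x^{1/2}-1|$ for $x>0$.

\section{Ground states and scaling cocycles}\label{groundSEC}

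In this section $C=\R_+$, except in Observation \ref{scalob}. Since $|e^{ix}-1|^2\le2|x|$, every density operator $\rho$ and every $Q\ge0$ satisfy
\begin{equation}\label{energy}
\|(e^{itQ}-1)\rho^{1/2}\|_2^2\le2|t|\Tr\rho Q .
\end{equation}

\begin{lem}\label{analem}
\begin{enumerate}
\item Let $Q$ be self-adjoint and bounded from one side. A closed subspace that is invariant under $e^{itQ}$ for $t\ge0$ is invariant for all $t\in\R$.
\item Let $W$ be a strongly continuous semigroup of isometries on $H$. Suppose that for each $\xi$ in a dense subset there are finite positive measures $\mu_n$ on $[0,\infty)$ with $\int e^{itp}d\mu_n(p)\to\AB{\xi,W(t)\xi}$ for all $t\ge0$. Then $W(t)=e^{itQ}$ for a self-adjoint $Q\ge0$. The same holds with $(-\infty,0]$ and $Q\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $\xi$ be in the subspace and $\eta$ orthogonal to it. The function $\AB{\eta,e^{itQ}\xi}$ extends holomorphically to a half-plane and vanishes on a half-line. So it vanishes identically.

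2. Extend $W$ to a unitary group on a larger space. By complex conjugation, the assumed convergence holds for $t<0$ as well. By L\'evy's continuity theorem, the spectral measure of $\xi$ lives on $[0,\infty)$. So $H$ lies in the positive spectral subspace of the extension, where Part 1 applies.
\end{proof}

A \hl{ground state} is defined like a vacuum, except that it need not be faithful.

\begin{lem}\label{critlem}
Let $\beta$ be an $E_0$--semigroup on $\cB$ and $\vp$ a normal state. Suppose there are operators $Q_n\ge0$ and density operators $\rho_n$ such that $\Tr\rho_nQ_n\to0$ and
\[
\Tr(\rho_nb^*e^{itQ_n}ce^{-itQ_n})\longrightarrow\vp(b^*\beta_t(c))\qquad(b,c\in\cB,\ t\ge0).
\]
Then $\vp$ is a ground state for $\beta$.
\end{lem}

\begin{proof}
By \eqref{energy}, $\vp(b^*\beta_t(c))=\lim\Tr(\rho_nb^*e^{itQ_n}c)$. For $b=1$, another use of \eqref{energy} gives $\vp\circ\beta_t=\vp$. For $b=c$ we get the hypothesis of Lemma \ref{analem}(2) for the GNS isometries.
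\end{proof}

\begin{prop}\label{groundprop}
Let $U(t)=e^{itP}$ be a positive pairing. If some $\vt_t$ is not an inner automorphism, then $\cB$ is of type $\mathrm{III}_1$. If $\cB$ is of type III, then some cocycle perturbation of $\vt$ has a vacuum.
\end{prop}

\begin{proof}
\emph{A ground state.} For self-adjoint $\psi\in\cB_*$, let $F(\psi)$ be the infimum of $\Tr\rho P$ over all density operators $\rho$ that restrict to $\psi$ on $\cB$, with $\inf\emptyset=\infty$. This function is convex, nonnegative and somewhere finite. So is its norm lower semicontinuous hull $\bar F$. By (BR) there are a normal state $\vp$ and $h=h^*\in\cB$ such that
\[
\bar F(\psi)+\psi(h)\ \ge\ \bar F(\vp)+\vp(h)=:\mu<\infty\qquad\text{for all }\psi.
\]
Hence $Q:=P+h-\mu\ge0$. By the definition of $\bar F$, there are density operators $\rho_n$ with $\rho_n|\cB\to\vp$ in norm and $\Tr\rho_nQ\to0$. The Dyson series shows that $e^{itQ}e^{-itP}\in\cB$ for $t\ge0$. So $\beta_t=\Ad e^{itQ}|\cB$ is a cocycle perturbation of $\vt$. By Lemma \ref{critlem}, $\vp$ is a ground state for $\beta$.

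\emph{Its support.} Let $(\pi,\Omega,W)$ be the GNS data of $\vp$; note that $\pi$ is faithful. Let $p$ be the support of $\vp$, so that $\pi(p)$ projects onto $\overline{\pi(\cB)'\Omega}$. For $t\ge0$ we have $W(-t)\pi(\cB)'W(t)\subset\pi(\cB)'$. So this subspace is invariant under $W(-t)$, and by Lemma \ref{analem}(1) it reduces $W$. Thus $\beta_t(p)=p$. By the same lemma $\overline{\pi(p\cB p)\Omega}$ reduces $W$. So $\vp$ is a vacuum for $\beta|p\cB p$.

\emph{The type.} Let $q\ne0$ be a projection in the centralizer of $\vp|p\cB p$. By (B),
\[
\|(W(t)-1)\pi(q)\Omega\|=\|(W(\lambda t)-1)\pi(q)\Omega\|
\]
for all $\lambda>0$. Hence $\beta_t(q)=q$, and $\vp/\vp(q)$ is a vacuum for $\beta|q\cB q$.

Suppose that $\beta$ is trivial on $q\cB q$. Choose partial isometries $y_i\in\cB$ with $y_i^*y_i\le q$ and $\sum y_iy_i^*=1$. Then $\sum\beta_t(y_i)y_i^*$ is a unitary implementing $\beta_t$, so all $\vt_t$ are inner. If this happens for no $q$, then the generator on the GNS space of each $q\cB q$ is nonzero. By (B), on the complement of its kernel, its logarithm and the logarithm of the modular operator satisfy the Weyl relations. So the modular operator has spectrum $[0,\infty)$. By (C), $p\cB p$ is of type $\mathrm{III}_1$, and so is $\cB$.

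\emph{A vacuum.} If $\cB$ is of type III, choose an isometry $y\in\cB$ with $yy^*=p$. Then $u_t=y^*e^{itQ}ye^{-itP}$ is a cocycle for $\vt$, and $b\mapsto yby^*$ conjugates $\vt^u$ to $\beta|p\cB p$.
\end{proof}

\begin{lem}\label{gaugelem}
Suppose that some cocycle perturbation of $\vt$ has a vacuum. Then every cocycle $v$ for $\vt$ with $v_t\in\vt_t(\cB)'$ is scalar. Consequently, two cocycles that give the same perturbation of $\vt$ differ by a character.
\end{lem}

\begin{proof}
Let $\beta=\vt^u$ have the vacuum $\omega$. Then $g_t=u_tv_tu_t^*$ is a cocycle for $\beta$ with $g_t\in\beta_t(\cB)'$. Fix $t$ and put $g=g_t$. For $r\ge t$, $\beta_r(g)$ commutes with $g$. For $0\le r\le t$ this is true as well, because
\[
g=g_r\beta_r(g_{t-r}),\qquad\beta_r(g)=\beta_r(g_{t-r})\beta_t(g_r),
\]
and the three unitaries on the right-hand sides commute pairwise. Therefore $\omega(g^*\beta_r(g))=\omega(\beta_r(g)g^*)$, that is,
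\[
\AB{g\Omega,T(r)g\Omega}=\AB{g^*\Omega,T(-r)g^*\Omega}.
\]
By conjugation this holds for all $r\in\R$. The spectral measures of $g\Omega$ and $g^*\Omega$ are thus reflections of each other, and both live on $[0,\infty)$. So $g\Omega$ is invariant. Hence $g=\beta_t(g)$ lies in the center of the factor $\beta_t(\cB)$.

If $\vt^w=\vt^{\tilde w}$, apply this to the cocycle $w_t^*\tilde w_t$.
\end{proof}

\begin{ob}\label{scalob}
Let $\vt$ be an $E_0$--semigroup over any $C$, and let $\vp$ be a faithful normal state. Put
\[
\vt^{\vp,s}_a=\sigma^\vp_{-s}\circ\vt_{\lambda a}\circ\sigma^\vp_s .
\]
A \hl{scaling cocycle} for $(\vt,\vp,s)$ is a cocycle $w$ with $\vt^w=\vt^{\vp,s}$. Let $w$ be one. If $u$ is a cocycle for $\vt$, then $\sigma^\vp_{-s}(u_{\lambda a})$ is a cocycle for $\vt^{\vp,s}$. Composing cocycles gives the following rules.
\begin{itemize}
\item[(S1)] For every cocycle $u$, the family $\sigma^\vp_{-s}(u_{\lambda a})w_au_a^*$ is a scaling cocycle for $(\vt^u,\vp,s)$.
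\item[(S2)] With $y=[D\psi:D\vp]_{-s}$, the family $yw_a\vt_a(y^*)$ is a scaling cocycle for $(\vt,\psi,s)$.
\item[(S3)] If $\tilde w$ is a scaling cocycle for $(\vt,\vp,r)$, then $\sigma^\vp_{-s}(\tilde w_{\lambda a})w_a$ is one for $(\vt,\vp,s+r)$.
\end{itemize}
Now let $\omega$ be a vacuum for $\vt^u$. By (B), the constant $1$ is a scaling cocycle for $(\vt^u,\omega,s)$. So (S1) yields:
\begin{itemize}
\item[(S4)] The family $\sigma^\omega_{-s}(u^*_{\lambda a})u_a$ is a scaling cocycle for $(\vt,\omega,s)$.
\end{itemize}
By (S2), scaling cocycles then exist for all faithful normal states and all $s$. For $C=\R_+$ they are unique up to a character, by Lemma \ref{gaugelem}.
\end{ob}

The perturbation and the vacuum in Proposition \ref{groundprop} depend on choices. What they induce on the local algebras does not.

\begin{lem}\label{loclem}
Let $\omega$ be a vacuum for $\vt^u$. Then the faithful normal state
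\[
\omega_\vt(x):=\omega(u_1xu_1^*)\qquad\text{on }\cB\cap\vt_1(\cB)'
\]
depends only on $\vt$, and not on $u$ and $\omega$.
\end{lem}

\begin{proof}
For $x\in\cB\cap\vt_1(\cB)'$ put $\delta_s(x)=\sigma^\vp_s(w_1xw_1^*)$, where $w$ is a scaling cocycle for $(\vt,\vp,s)$. This does not depend on $w$. By (S2) it does not depend on $\vp$ either, because $x$ commutes with $\vt_1(y)$ and $\sigma^\psi_s\circ\Ad y=\sigma^\vp_s$.

The element $\delta_s(x)$ commutes with $\vt_\lambda(\cB)$. So its weak cluster points for $s\to\infty$ commute with $\vt_t(\cB)$ for all $t>0$, hence with $\cB$, and are scalars. By (S4),
\[
\delta_s(x)=u_\lambda^*\,\sigma^\omega_s(u_1xu_1^*)\,u_\lambda .
\]
Since $u_\lambda\to1$, we get $\omega(\delta_s(x))\to\omega(u_1xu_1^*)$. Thus $\omega(u_1xu_1^*)1$ is the weak limit of $\delta_s(x)$.
\end{proof}

\section{The scaling limit along a ray}\label{raySEC}

We keep $C=\R_+$. For a unitary group $V(t)=e^{itQ}$, put $m(V)=\inf\Sp Q\in[-\infty,\infty)$. We say that $V$ \hl{implements} $\vt$ if $\vt_t=\Ad V(t)|\cB$ for $t\ge0$. In that case, for every cocycle $v$ the unitaries $v_tV(t)$, $t\ge0$, extend to a unitary group. We denote it by $vV$; it implements $\vt^v$.

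\begin{lem}\label{addlem}
Let $U$ and $V$ both implement $\vt$ on $G$, and let $v$ be a cocycle for $\vt$. Then
\[
m(vU)+m(V)=m(U)+m(vV).
\]
\end{lem}

\begin{proof}
By symmetry it suffices to show ``$\le$''. If this fails, then $m(vU)$ and $m(V)$ are finite, and there are $\alpha>m(U)$ and $\alpha'>m(vV)$ with $\alpha+\alpha'<m(vU)+m(V)$. Choose unit vectors $\xi$ and $\eta$ whose spectral measures for $U$ and for $vV$ live on $(-\infty,\alpha]$ and $(-\infty,\alpha']$, respectively.

Let $b\in\cB$ and $b'\in\cB'$ be contractions. For $t\ge0$ the element
\[
v_t\vt_t(b)=(vU)(t)\,b\,U(-t)=(vV)(t)\,b\,V(-t)
\]
commutes with $b'$. Hence
\[
f(t):=\AB{\eta,b'\,(vU)(t)\,b\,U(-t)\xi}=\AB{\eta,(vV)(t)\,b\,V(-t)\,b'\xi}\qquad(t\ge0).
\]
The first expression extends holomorphically to $t=x+iy$, $y>0$, with bound $e^{-y(m(vU)-\alpha)}$. The second extends to $y<0$, with bound $e^{-|y|(m(V)-\alpha')}$. Together they define a holomorphic function on the right half-plane, continuous up to the boundary.

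The sum of the two decay rates is positive. So for a suitable $\kappa\in\R$ there is $c>0$ with $|e^{i\kappa t}f(t)|\le e^{-c|y|}$ on the closed right half-plane. But a nonzero bounded holomorphic function $g$ on that half-plane satisfies $\int\log|g(iy)|(1+y^2)^{-1}dy>-\infty$. Thus $f=0$.

In particular $\AB{\eta,b'b\xi}=0$ for all $b$ and $b'$. This is impossible, since the products $b'b$ span a weakly dense subspace of $\sB(G)$.
\end{proof}

\begin{prop}\label{rayprop}
Let $\cB$ be of type III and let $U(t)=e^{itP}$ be a positive pairing. Let $\vp$ be a faithful state given by a density operator $\rho$ with $\Tr\rho P\le E<\infty$.
\begin{enumerate}
\item For $s\ge0$ there is a unique scaling cocycle $w^s$ for $(\vt,\vp,s)$ with $m(w^sU)=m(U)$. It satisfies
\begin{equation}\label{Hoelder}
\|w^s_t-1\|_\vp\le6\,(tE)^{1/4}.
\end{equation}
\item For $s\to\infty$, the $w^s_t$ converge strongly to a cocycle $v_t$. One has $m(vU)>-\infty$, and $\vp$ is a vacuum for $\vt^v$.
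\item On $\cB\cap\vt_1(\cB)'$ one has $\|\vp-\omega_\vt\|\le12E^{1/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
Subtracting a constant from $P$, we may assume $m(U)=0$. Replacing $G$ with $G\otimes\ell^2$, we may assume that $\vp$ is given by a vector $\Phi$ with $\|P^{1/2}\Phi\|^2\le E$. Write $\sigma=\sigma^\vp$.

There is a unitary $D_s$ that implements $\sigma_s$ on $\cB$ and fixes $\Phi$. On $\overline{\cB\Phi}$ take $b\Phi\mapsto\sigma_s(b)\Phi$. If the orthogonal complement is nonzero, it carries an equivalent representation of $\cB$, and we use a copy of the same unitary there. The group
\[
U_s(t):=D_s^*\,U(\lambda t)\,D_s
\]
implements $\vt^{\vp,s}$, and $m(U_s)=0$. By \eqref{energy}, and since $\lambda\le1$, both $\|(U(t)-1)\Phi\|$ and $\|(U_s(t)-1)\Phi\|$ are at most $\sqrt{2tE}$ for $t\ge0$.

1. By Proposition \ref{groundprop} and Observation \ref{scalob}, a scaling cocycle $w$ exists and is unique up to a character. The groups $wU$ and $U_s$ both implement $\vt^w$, and $w^*$ is a cocycle for $\vt^w$. Lemma \ref{addlem} gives
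\[
m(wU)+m(w^*U_s)=m(U)+m(U_s)=0 .
\]
So both summands on the left are finite, and exactly one choice of the character makes them both zero. This defines $w=w^s$.

Let $\mu$ and $\mu'$ be the spectral measures of $\Phi$ for $wU$ and $w^*U_s$. They live on $[0,\infty)$. For $t\ge0$ their Fourier transforms $\AB{\Phi,w_tU(t)\Phi}$ and $\AB{\Phi,w_t^*U_s(t)\Phi}$ are within $\sqrt{2tE}$ of $\vp(w_t)$ and of $\overline{\vp(w_t)}$, respectively. Taking imaginary parts, we find for $\nu=\mu+\mu'$ that
\[
\Bigl|\int\sin(tp)\,d\nu(p)\Bigr|\le2\sqrt{2tE}.
\]
For $p\ge0$ and $\tau>0$ one has
\[
1-e^{-\tau p}=\frac2\pi\int_0^\infty\frac{\sin tp}{t}\,\frac{\tau^2}{t^2+\tau^2}\,dt .
\]
The integrals over $[\varepsilon,\infty)$ are bounded uniformly in $\varepsilon$ and $p$, by the second mean value theorem. So we may integrate with respect to $\nu$ and exchange the integrals. This yields
\[
\int(1-e^{-\tau p})\,d\nu(p)\le\frac{4\sqrt{2E}}{\pi}\int_0^\infty\frac{\tau^2\,dt}{\sqrt t\,(t^2+\tau^2)}=4\sqrt{\tau E}.
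\]
Since $1-\cos x\le4(1-e^{-x})$ for $x\ge0$, we obtain
\[
\tfrac12\|w_\tau-1\|_\vp^2=1-\operatorname{Re}\vp(w_\tau)\le\int(1-\cos\tau p)\,d\mu(p)+\sqrt{2\tau E}\le18\sqrt{\tau E}.
\]
This is \eqref{Hoelder}.

2. Let $r,s\ge0$ and $z_t=\sigma_{-s}(w^r_{\lambda t})$. This is a cocycle for $\vt^{\vp,s}$, and $zw^s$ is a scaling cocycle for $(\vt,\vp,s+r)$ by (S3). We have $(zU_s)(t)=D_s^*(w^rU)(\lambda t)D_s$, so $m(zU_s)=0$. Lemma \ref{addlem}, applied to $w^sU$ and $U_s$, gives $m(zw^sU)=0$. Therefore $w^{s+r}_t=z_tw^s_t$. For a unitary $z$ one has $\|z^*-1\|_\vp=\|z-1\|_\vp$, so
\[
\|(w^{s+r}_t)^*\Phi-(w^s_t)^*\Phi\|=\|z_t-1\|_\vp=\|w^r_{\lambda t}-1\|_\vp\le6\,(\lambda tE)^{1/4}.
\]
This tends to $0$ for $s\to\infty$, uniformly in $r$ and locally uniformly in $t$. As $\Phi$ is cyclic for $\cB'$, the $(w^s_t)^*$ converge strongly to a strongly continuous family of isometries $y_t\in\cB$.

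Now $U(-t)y_t=\lim_s(w^sU)(-t)$ is a semigroup of isometries, and it is a limit of unitary groups with negative generators. By Lemma \ref{analem}(2) it is unitary with negative generator. So $v_t:=y_t^*$ is a unitary cocycle, $m(vU)\ge0$, and $w^s_t\to v_t$ in the strong$*$ topology.

It follows that $U_s(t)cU_s(-t)\to\vt^v_t(c)$ strongly for $c\in\cB$. The energy of $\Phi$ for $U_s$ is at most $\lambda E$, which tends to $0$. By Lemma \ref{critlem}, $\vp$ is a vacuum for $\vt^v$.

3. By Lemma \ref{loclem}, $\omega_\vt=\vp\circ\Ad v_1$. By \eqref{Hoelder}, $\|v_1-1\|_\vp\le6E^{1/4}$.
\end{proof}

\section{From rays to the cone: Proof of Theorem \ref{mainthm}}\label{coneSEC}

Now let $U$ be a positive pairing over a general cone $C$. Each $x\in C$ gives a one-parameter semigroup $t\mapsto\vt_{tx}$ with a positive pairing. Let $\cB$ be of type III and fix $s\ge0$. For a faithful normal state $\vp$, denote by $w^\vp_x$ the value at $t=1$ of a scaling cocycle for this semigroup, $\vp$ and $s$. It is determined up to a scalar, and $\Ad w^\vp_x\circ\vt_x=\vt^{\vp,s}_x$.

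\begin{prop}\label{flatprop}
For all $a,b\in C$ one has $w^\vp_a\,\vt_a(w^\vp_b)\sim w^\vp_{a+b}$.
\end{prop}

\begin{proof}
Put $e=a+b$ and
\[
\gamma=(w^\vp_e)^*\,w^\vp_a\,\vt_a(w^\vp_b).
\]
Since $\vt^{\vp,s}$ is a semigroup, $\gamma$ lies in $\cB\cap\vt_e(\cB)'$. By (S2), a change of $\vp$ replaces $\gamma$, up to a scalar, by $\vt_e(y)\gamma\vt_e(y^*)=\gamma$. So we are free to choose the state. We shall choose it to have almost no energy in any of the three directions $x\in\{a,b,e\}$. There need not be such a state for $U$ itself, so we first remove the part of the dynamics that is inner at infinity. Throughout the proof, $x$ runs through these three directions.

\emph{Step 1: The tail algebra.} Let $\cN=\bigcap_{r\ge0}\vt_{re}(\cB)$. Since $e-x\in C$, for $t\ge0$ we have
\[
\vt_{(r+t)e}(\cB)\subset\vt_{re+tx}(\cB)\subset\vt_{re}(\cB).
\]
So $U(tx)$ normalizes $\cN$ and $\cN'$ for all $t\in\R$. Let $Q_x$ be the minimal generator (BA) of $\Ad U(tx)$ on $\cN'$. By the last sentence of (BA), $Q_x$ commutes with the three groups $U(tx')$, and then also with the three operators $Q_{x'}$. Hence
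\[
W_x(t):=U(tx)e^{-itQ_x}\in\cN
\]
are unitary groups that commute with each other and with all $U(tx')$.

The group $e^{itQ_x}$ is a positive pairing over $\R_+$. Denote by $\theta^x$ its semigroup on $\cB$. Then $W_x$ is a cocycle for $\theta^x$, and $\vt_{tx}=\Ad W_x(t)\circ\theta^x_t$. As $\cN\subset\vt_e(\cB)$, we have $\theta^e_1(\cB)=\vt_e(\cB)$.

\emph{Step 2: States of low energy.} We construct faithful normal states $\psi^x_n$ on $\cB$ such that, for $n\to\infty$:
\begin{itemize}
\item[(i)] $\psi^x_n$ is given by a density operator $\rho^x_n$ with $\Tr\rho^x_nQ_x\to0$;
\item[(ii)] $\|\psi^x_n-\psi^e_n\|\to0$;
\item[(iii)] $|\psi^e_n(W_x(t))|\to1$ for $t=1$ and $t=\lambda$.
\end{itemize}
The finitely many unitaries in (iii) commute. So there are normal states $\chi_n$ on $\cN$ with $|\chi_n(W_x(t))|\to1$ for all of them; take states supported by small joint spectral projections.

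The projection $1_{[0,1/n]}(Q_x)\in\cN'$ has central support $1$, so $\cN$ acts faithfully on its range. Therefore $\chi_n$ is given by a density operator supported in this range. Mix it with a sufficiently small amount of a faithful density operator of finite $Q_x$--energy. We get a faithful density operator $\tilde\rho^x_n$ whose $Q_x$--energy is at most $2/n$ and whose restriction to $\cN$ is within $1/n$ of $\chi_n$.

Put $\rho^x_n=U(r_ne)^*\tilde\rho^x_nU(r_ne)$. This changes neither the $Q_x$--energy nor the expectations of the unitaries in (iii). So (i) and (iii) hold for any choice of $r_n\ge0$. Moreover, $\|\psi^x_n-\psi^e_n\|$ is the norm of $\tilde\rho^x_n-\tilde\rho^e_n$ as a functional on $\vt_{r_ne}(\cB)$. By weak compactness of the unit ball, the norm of a normal functional on $\vt_{re}(\cB)$ decreases to its norm on $\cN$ as $r\to\infty$. So (ii) holds if we choose $r_n$ large enough.

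\emph{Step 3: Testing $\gamma$.} Put $\vp_n=\psi^e_n$. Call a sequence of unitaries $u_n\in\cB$ \emph{negligible} if $|\vp_n(u_n)|\to1$. Equivalently, $\|u_n-c_n\|_{\vp_n}\to0$ for suitable scalars $c_n$ of modulus one. Negligible sequences form a group under pointwise multiplication. By (ii), we may replace $\vp_n$ with $\psi^x_n$ in the definition.

By (ii) and (iii), $\|\psi^x_n\circ\Ad W_x(1)-\psi^x_n\|\to0$. By (i) and \eqref{energy}, $\|\psi^x_n\circ\theta^x_1-\psi^x_n\|\to0$. Together these give $\|\vp_n\circ\vt_x-\vp_n\|\to0$. So $\vt_x$ maps negligible sequences to negligible sequences.

Let $\bar w_n$ be the value at $t=1$ of a scaling cocycle for $(\theta^x,\psi^x_n,s)$. By (i) and \eqref{Hoelder}, the sequence $\bar w_n$ is negligible. By (S1),
\[
w^{\psi^x_n}_x\ \sim\ \sigma^{\psi^x_n}_{-s}(W_x(\lambda))\;\bar w_n\;W_x(1)^*,
\]
and this is negligible by (iii). By (ii) and \eqref{Connes}, the sequence $y_n=[D\vp_n:D\psi^x_n]_{-s}$ is negligible. By (S2), so is
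\[
w^{\vp_n}_x\ \sim\ y_n\,w^{\psi^x_n}_x\,\vt_x(y_n^*).
\]
This holds for each of the three directions. Computing $\gamma$ with the state $\vp_n$, we conclude that $|\vp_n(\gamma)|\to1$.

On the other hand, $\gamma\in\cB\cap\theta^e_1(\cB)'$. By (i) and Proposition \ref{rayprop}(3), the $\vp_n$ converge on this algebra to the faithful state $\omega_{\theta^e}$. So $|\omega_{\theta^e}(\gamma)|=1$, and the unitary $\gamma$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The statement about the type follows from Proposition \ref{groundprop}, applied to each ray.

Suppose that $\vp$ is a vacuum for some perturbation $\vt^u$. By (S4),
\[
\vt^{\vp,s}_a=\Ad\sigma^\vp_{-s}(u^*_{\lambda a})\circ\vt^u_a .
\]
Since $\|\sigma^\vp_{-s}(u_{\lambda a})-1\|_\vp=\|u_{\lambda a}-1\|_\vp\to0$, the limit \eqref{limit} exists and equals $\vt^u_a$. This proves uniqueness, and it remains to find $u$. Fix a basis $a_1,\dots,a_d$ of $\R^d$ contained in $C$.

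If $\cB$ is not of type III, then all $\vt_a$ are automorphisms, so $U$ normalizes $\cB$. The minimal generators (BA) of the groups $\Ad U(ta_i)$ on $\cB$ commute with $U$ and with each other. They generate a representation $W$ of $\R^d$ in $\cB$ that implements $\vt$. Then $u_a=W(a)^*$ is a cocycle, $\vt^u$ is trivial, and $\vp$ is a vacuum for it.

Let $\cB$ be of type III. For $a\in C$, Proposition \ref{rayprop} gives a cocycle $(v^a_t)_{t\ge0}$ for $t\mapsto\vt_{ta}$, which is a strong$*$ limit of scaling cocycles. Put $v_a=v^a_1$ and $V(a)=v_aU(a)$. By uniqueness of scaling cocycles, $v_{ta}\sim v^a_t$. Passing to the limit in Proposition \ref{flatprop}, we get
\begin{equation}\label{proj}
V(a)V(b)\sim V(a+b)\qquad(a,b\in C).
\end{equation}

We have to remove the scalars. Let $V_i(t)=e^{itH_i}$ be the unitary group that extends $v^{a_i}_tU(ta_i)$. By \eqref{proj}, $V_i(t)$ and $V_j(r)$ commute up to a scalar. This scalar is a continuous bicharacter, so $V_j(r)H_iV_j(-r)=H_i+\kappa r$ for some $\kappa\in\R$. Since $H_i$ is bounded below, $\kappa=0$. Thus
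\[
V_0\Bigl(\sum t_ia_i\Bigr)=\prod V_i(t_i)
\]
is a strongly continuous representation of $\R^d$. By \eqref{proj}, $V_0(c)\sim V(c)$ for $c$ in the cone $C_0$ spanned by the basis. For any $a\in C$ there is $c\in C_0$ with $a+c\in C_0$. Applying \eqref{proj} once more gives $V_0(a)\sim V(a)$.

So $u_a:=V_0(a)U(-a)\sim v_a$ lies in $\cB$, and $u$ is a cocycle over $C$. By Proposition \ref{rayprop}(2), $\vp$ is a vacuum for $\vt^u$ along every ray. The GNS isometries therefore form a strongly continuous semigroup of unitaries over $C$, with positive generators. It extends to $\R^d=C-C$. Hence $\vp$ is a vacuum for $\vt^u$.
\end{proof}

\section{Proof of Theorem \ref{rigthm}}

\begin{proof}[Proof of Theorem \ref{rigthm}]
We may assume that $\cB_1=\cB_2$ and $\beta^2=(\beta^1)^v$. The local algebras $\cA^i_a$ increase with $a$ in the order defined by $C$, and $\cA^2_a=v_a\cA^1_av_a^*$. Define
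\[
j(x)=v_axv_a^*\qquad(x\in\cA^1_a).
\]
This is consistent, because $v_{a+b}=v_a\beta^1_a(v_b)$ and $x$ commutes with $\beta^1_a(v_b)$. So $j$ is a $*$--isomorphism from $\bigcup_a\cA^1_a$ onto $\bigcup_a\cA^2_a$. For $x\in\cA^1_b$ we have $\beta^1_a(x)\in\cA^1_{a+b}$, and
\[
j(\beta^1_a(x))=v_a\,\beta^1_a(v_bxv_b^*)\,v_a^*=\beta^2_a(j(x)).
\]
Apply Lemma \ref{loclem} to $t\mapsto\beta^1_{ta}$, once with the trivial cocycle and $\omega_1$, and once with the cocycle $v_{ta}$ and $\omega_2$. It gives $\omega_2\circ j=\omega_1$ on $\cA^1_a$. Both states are faithful and normal. So $j$ is implemented by a unitary between the GNS spaces of $\cB_1^{\rm loc}$ and $\cB_2^{\rm loc}$, and it extends to an isomorphism with the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{netcor}]
The algebra $\cM_i(0,\infty)$ is a factor, of type III unless the net is trivial. Its commutant is $\cM_i(-\infty,0)$. The vacuum translations $T_i$ pair $\beta^i$ with $\beta'^i$, so (1) implies (3).

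Assume (3), with pairing $U$. If $\cM_2$ is trivial, then $\cB$ is of type I, so $\cM_1$ is trivial too. Otherwise the isomorphism of $\cB'$ with $\cM_2(-\infty,0)$ is spatial. So we may assume that $\cB'=\cM_2(-\infty,0)$ and $\vt'=\beta'^2$. For $t\ge0$ the unitary $U(t)T_2(-t)$ then commutes with $\cB'$. It is a cocycle that perturbs $\beta^2$ into $\vt$. This gives (2).

Assume (2). The algebra $\cM_i(0,\infty)$ is generated by the algebras $\cM_i(0,t)$, which lie in the local algebras of $\beta^i$. By Theorem \ref{rigthm}, the two triples $(\cM_i(0,\infty),T_i,\Omega_i)$ are unitarily equivalent. By Guido, Longo and Wiesbrock \cite[Corollary 1.9]{GLW98}, a strongly additive net is determined up to isomorphism by this triple. This gives (1).
\end{proof}

\section{Miscellaneous}

It remains to draw the consequences of Theorem \ref{mainthm} stated in the introduction.

\begin{proof}[Proof of Corollary \ref{Borcor}]
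Choose a faithful state $\vp$ of finite energy, and let $\beta=\vt^v$ be the perturbation with vacuum $\vp$.

1. By (S4) and (S2), there is a scaling cocycle over $C$ for $(\vt,\psi,-s)$. Replacing $a$ with $\lambda a$ gives the claim.

2. The GNS representation of $\vp$ is equivalent to the given one. So we may take $\Omega\in G$ and let $T$ act on $G$. Both $T(a)$ and $v_aU(a)$ implement $\beta_a$. Hence $v'_a:=T(-a)v_aU(a)$ lies in $\cB'$, and it is a cocycle for $\vt'$. It perturbs $\vt'$ into $\Ad T(-a)|\cB'$. By (B), the latter semigroup is $\Ad J\circ\beta\circ\Ad J$, which is the perturbation of $\Ad J\circ\vt\circ\Ad J$ by $Jv_aJ$.

3. Let $U_1$ be another pairing of $\vt$ and $\vt'$. For $a\in C$, the unitary $U_1(a)U(-a)$ commutes with $\cB'$ and with $\vt_a(\cB)$. These unitaries form a cocycle for $\vt$. By Lemma \ref{gaugelem}, applied to each ray, they are scalars.
\end{proof}

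\begin{rem}
Take a translation covariant representation of a local net on Minkowski space that satisfies the spectrum condition and acts on a separable Hilbert space. Let $C$ be the closed forward light cone, and suppose that the von Neumann algebra $\cB$ of the open cone is a factor. Then Theorem \ref{mainthm} applies. Either the translations act on $\cB$ by inner automorphisms, or $\cB$ is of type $\mathrm{III}_1$. (The latter property is part of the definition of the elemental states in \cite{BuRo14}.) In both cases, a single cocycle over the whole cone turns the translations into a dilation covariant system with a vacuum. No mass gap, Lorentz covariance or localization of charges is needed.
\end{rem}

\begin{rem}
One cannot replace $\cB_i^{\rm loc}$ by $\cB_i$ in Theorem \ref{rigthm}. Let $\beta$ be the translation semigroup of a nontrivial conformal net. The last step in the proof of Proposition \ref{groundprop} shows that $\beta\otimes\mathrm{id}_{M_2}$ is cocycle conjugate to its corner $\beta$. Both have a vacuum, but their fixed point algebras are $M_2$ and $\mathbb{C}$.
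\end{rem}

\begin{rem}
We have used that the energy has the same sign in all directions of $C$. For a spacelike wedge, the two lightlike directions have opposite signs. There, our results apply to each of the two rays separately (after complex conjugation for one of them), and we make no claim about a joint vacuum.
\end{rem}

\end{document}
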